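\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\oP}{{\overline P}}
\newcommand{\oN}{{\overline N}}
\newcommand{\ou}{\bar u}
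\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\newcommand{\la}{\mathrm{la}}
\newcommand{\cind}{\operatorname{c-Ind}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Duality for Orlik--Strauch representations]{Bernstein--Zelevinsky duality and second adjointness for Orlik--Strauch representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Strauch and Wu on the Bernstein--Zelevinsky dual of the locally analytic representations $\cF_P^G(M,V)$, for all parabolic subgroups of all connected reductive $p$-adic groups. We also compute the dual for arbitrary weights. It is admissible, and given by the conjectured formula, exactly when the weights satisfy a one-sided non-Liouville condition. The method also yields a derived second adjointness theorem.
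\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite extension $E$ of $\Q_p$. This paper computes the Bernstein--Zelevinsky duals of the locally analytic representations constructed by Orlik and Strauch \cite{OS}. Throughout, $G$ is the group of $\Q_p$-points of a connected reductive group, and $P=LN$, $\oP=L\oN$ are opposite parabolic subgroups. Groups over finite extensions of $\Q_p$ are covered by restriction of scalars.

\subsection{Motivation}
For a smooth representation $V$ of $L$, put $\D_L(V)=R\Hom_L(V,\cC_c^\infty(L,E))$. Bernstein showed that this duality exchanges smooth induction from $P$ and from $\oP$ \cite[Thm.~31]{Ber}. The categorical $p$-adic Langlands program calls for a locally analytic analogue \cite[Rem.~6.2.22]{EGH}. Strauch and Wu \cite{SW} defined one in the solid formalism of \cite{RR}:
\[\D_G(\pi)=R\underline{\Hom}_G(\pi,\cC_c^{\la}(G,E)).\]
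Let $M$ be a module with algebraic weights in the parabolic category $\cO^{\mathfrak p}$, and let $M^\vee=\Hom_E(M,E)^{\bar\n^\infty}$. Let $V$ be admissible and finitely presented, or equivalently of finite length. Their conjecture \cite[Conj.~1.5]{SW} is that
\begin{equation}\label{conj}
\D_G(\cF_P^G(M,V))\simeq\cF_{\oP}^G(M^\vee,\D_L(V)).
\end{equation}
They prove it when the group is split, $P$ is a Borel subgroup and $V$ is a character \cite[Thm.~5.6]{SW}. They leave open the case of non-integral weights, even for $\mathrm{SL}_2$ \cite[Rem.~1.11]{SW}, and the existence of a derived second adjointness \cite[Rem.~1.7]{SW}. More recently, Li, Su and Wu \cite{LSW} computed $\D_G$ on the coherent cohomology of Drinfeld spaces. They too point out that a derived second adjointness is missing.

\subsection{Duality for Orlik--Strauch representations}

\begin{thm}\label{thmA}
The conjecture of Strauch and Wu is true: \eqref{conj} holds for all $G$ and $P$, all $M\in\cO^{\mathfrak p}$ with algebraic weights, and all smooth $V$ of finite length.
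\end{thm}

This is a special case of a result for arbitrary weights. Let $\cO^P$ be the category of finitely generated $U(\g)$-modules with a compatible locally finite action of $P$ (\S\ref{ssOS}). A Cartan subalgebra need not act semisimply on such a module. In \S\ref{ssOS} we define a dense subrepresentation
\[\cF_P^{G,\natural}(M,V)\subset\cF_P^G(M,V)\]
by a growth condition on Taylor coefficients. It carries its own topology of compact type.

\begin{dfn}
A number $a\in\overline\Q_p$ is \emph{of positive type} if there is $C$ with $|a-n|\ge C^{-n}$ for all positive integers $n\ne a$ (cf.\ \cite{BB}). A module $M\in\cO^P$ is \emph{of positive type} if $\langle\lambda,\alpha^\vee\rangle$ is of positive type for every weight $\lambda$ of $M$ and every root $\alpha$ of $\n$. Weights and roots refer to a Cartan subalgebra of $\mathfrak l\otimes\overline\Q_p$.
\end{dfn}

The condition on $a$ depends only on $a+\Z$. It holds if $a$ is algebraic over $\Q$, and if $a\notin\Z_p$.

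\begin{thm}\label{thmB}
Let $M\in\cO^P$ and let $V\neq0$ be a smooth representation of $L$ of finite length. Then
\[\D_G(\cF_P^G(M,V))\simeq\cF_{\oP}^{G,\natural}(M^\vee,\D_LV),\qquad
\D_G(\cF_P^{G,\natural}(M,V))\simeq\cF_{\oP}^{G}(M^\vee,\D_LV).\]
Moreover, the following are equivalent.
\begin{enumerate}
\item There is an isomorphism \eqref{conj}.
\item The cohomology groups of $\D_G(\cF_P^G(M,V))$ are admissible.
\item $\cF_P^{G,\natural}(M,V)=\cF_P^G(M,V)$.
\item $M$ is of positive type.
\end{enumerate}
\end{thm}

\begin{example}
Put $n_1=1$, $n_{i+1}=p^{2n_i}$ and $a=\sum_ip^{n_i}$. The partial sums show that $a$ is not of positive type. Let $B\subset G=\mathrm{SL}_2(\Q_p)$ be the upper triangular subgroup, and let $\chi$ be a character with $\chi(\mathrm{diag}(x,x^{-1}))=x^{-a}$ for $x$ near $1$. Then $\D_G(\Ind_B^G\chi)$ is a non-admissible representation placed in degree $1$. So $\D_G$ does not preserve admissibility, even on principal series.
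\end{example}

\subsection{Second adjointness}
Let $\delta(\ell)=|\det(\Ad(\ell)\mid\Lie\oN)|$ for $\ell\in L$.

\begin{thm}\label{thmC}
Let $M$ and $V$ be as in Theorem \ref{thmB}, and let $\Pi$ be any locally analytic representation of $G$ of compact type. Then $\Ext^j_{U(\g)}(M^\vee,\Pi)$ is a smooth representation of $\oP$, and there is a spectral sequence
\[E_2^{ij}=\Ext^i_{L}\bigl(V\otimes\delta,\ \Ext^j_{U(\g)}(M^\vee,\Pi)_{\oN}\bigr)\Longrightarrow\Ext_G^{i+j}(\cF_P^{G,\natural}(M,V),\Pi),\]
where $\Ext_L$ is taken in smooth representations. If $M$ is of positive type, it converges to $\Ext_G^{i+j}(\cF_P^G(M,V),\Pi)$.
\end{thm}

In degree $0$ this is a counterpart of the adjunction formulas of Emerton \cite{Em2} and Breuil \cite[Prop.~4.2]{Bre}. Those formulas assume that $\Pi$ is very strongly admissible.

\begin{rem}
We do not treat families over a base of positive dimension, nor the coherent sheaves of \cite[\S5.3]{SW}. Our isomorphisms are built from auxiliary choices, and we do not claim that they are independent of them.
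\end{rem}

\subsection{Construction and proof}
We keep the plan of \cite{SW}: resolve by compact inductions, transpose, and compare two completions of a $\g$-module. Two steps are done differently.

First, we replace the Koszul complexes of Kohlhaase and Schraen \cite{KS} by complexes over the non-commutative positive Hecke algebra $\cH^+$ of $L$. We construct a $(G,\cH^+)$-bimodule $\cind_H^G\cW$ which becomes a parabolic induction once one central element of $\cH^+$ is inverted. The construction is symmetric in $P$ and $\oP$, and this gives the duality. Positive Hecke algebras are a standard tool for smooth representations \cite[\S6]{BK}, and the localization is modelled on Jacquet's lemma; see also \cite{Her}.

Second, a module $M\in\cO^P$ has two natural norms. One comes from generators of $M$ and the other from generators of $M^\vee$. We show that they agree up to exponential factors exactly when $M$ is of positive type. For dual Verma modules of integral weight this is in essence \cite[Prop.~1.10]{SW}, proved there with $p$-adic $\mathcal D$-modules following \cite{BB}. The sufficiency of the condition for $\mathrm{SL}_2$ is \cite[Ex.~3.14]{SW}. We estimate the inverse Shapovalov form instead, and use a deformation in the manner of Jantzen. The Kazhdan--Lusztig character formula enters only in the proof of necessity.

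\subsection{Overview}
The resolutions are built in \S\ref{sRes} and dualized in \S\ref{sDual}, where Theorems \ref{thmA} and \ref{thmB} are deduced. The comparison of norms is postponed to \S\ref{sComp}. Theorem \ref{thmC} is proved in \S\ref{sAdj}.

\subsection{Notation and convention}
We write $\g,\mathfrak p,\mathfrak l,\n,\bar\n$ for the Lie algebras tensored over $\Q_p$ with $E$. Choose a central $\Q_p$-cocharacter $\mu$ of $L$ whose grading $\g=\bigoplus\g_j$ satisfies $\n=\g_{<0}$, $\mathfrak l=\g_0$ and $\bar\n=\g_{>0}$. Put $z=\mu(p)$, so that $\Ad(z)=p^j$ on $\g_j$. We write $e^x$ for the operator $\sum x^n/n!$. Induction is unnormalized. The groups $\Ext_G$ and the derived category are those of solid $E_\blacksquare[G]$-modules.

We use the following standard facts.

\begin{itemize}
\item[(F1)] Smith spaces are compact projective solid $E$-spaces. For $\cW$ Smith and $A$ Banach, $R\underline{\Hom}_E(\cW,A)=\cW^\vee\widehat\otimes A$ \cite[\S3]{RR}. An inductive limit of Banach spaces along compact injections is also their colimit as a solid space \cite[Lem.~2.19]{CGN}.
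\item[(F2)] For modules over the distribution algebra $D(G,E)$, the $\Ext$ groups over $D(G,E)$ and over $E_\blacksquare[G]$ agree. Let $H\subset G$ be compact open and let $A$ be a filtered colimit of locally analytic Banach representations of $H$. Then $H$ acts smoothly on $H^j(\g,A)$, and restriction to $U(\g)$ gives $H^j(H,A)=H^j(\g,A)^H$. This is Lazard's comparison; see \cite[\S5]{RR}.
\item[(F3)] A smooth representation $V$ of $L$ of finite length has a finite resolution by finitely generated projectives. The cohomology of $\D_LV$ has finite length, and is non-zero if $V\neq0$ \cite[Ch.~IV]{Ber}, \cite{SS}. These statements descend to $E$ from $\overline E\simeq\mathbb C$.
\end{itemize}

\section{Resolutions of parabolic inductions}\label{sRes}

\subsection{Normed modules}
Call a sequence $(c_k)_{k\in\Z}$ of non-negative reals \emph{moderate} if $c_k\le C^{|k|+1}$ for some $C$. Let $\cM=\bigoplus_k\cM_k$ be a graded $E$-space with finite-dimensional pieces. A \emph{lattice} in $\cM$ is a sum $\cM^\circ=\bigoplus\cM_k^\circ$ of $\cO_E$-lattices; it defines a norm. A linear map from $\cM$ to a normed space is \emph{moderate} if the norms of its restrictions to the $\cM_k$ are moderate. Two lattices are \emph{equivalent} if the identity is moderate in both directions. Put
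\[\cM^\dagger=\Bigl\{(m_k)\in\prod\cM_k : (\|m_k\|)_k\text{ is moderate}\Bigr\}.\]

\begin{dfn}
A \emph{normed module} is such a space $\cM$ with a lattice, a graded $\g$-action and a degree-preserving $L$-action, with $\ell x\ell^{-1}=\Ad(\ell)x$ for $\ell\in L$, $x\in\g$, such that:
\begin{itemize}
\item[(N1)] every $x\in\g$ is bounded;
\item[(N2)] every $\ell\in L$ is moderate;
\item[(N3)] the operator equal to $p^{-k}z$ on $\cM_k$ is bounded, with bounded inverse;
\item[(N4)] $\exp(x)$ acts by $e^x$ for all $x$ in a neighbourhood of $0$ in $\Lie L$.
\end{itemize}
\end{dfn}

The graded dual $\cM^\vee$, with $(\cM^\vee)_k=(\cM_{-k})^*$ and the dual lattice, is again a normed module.

For the rest of \S\ref{sRes}, fix a normed module with $\cM_k=0$ for $k\gg0$. The space $\cM^\dagger$ is the union of the Banach spaces defined by $\sup_k C^{-|k|}\|m_k\|<\infty$, and $\g$ acts on each of them by bounded operators. So for $m\in\cM^\dagger$ the series $e^xm$ converges when $x$ is small. For any $x\in\Lie N$ the series is finite in each degree, and $e^x$ preserves $\cM^\dagger$. With (N2), this gives an action of $P$ on $\cM^\dagger$.

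Let $\cW=(\prod_k\cM_k^\circ)[1/p]$, a Smith space, and let $\cW_b\subset\cW$ be the Banach completion of $\cM$. By (N3), $z^{-1}$ maps $\cW$ continuously into $\cW_b$, it is compact on $\cW_b$, and $\cM^\dagger=\bigcup_nz^n\cW$.

Let $\Lambda$ be a sufficiently small $p$-power multiple of a graded lattice of $\Lie G$. Then $H=\exp\Lambda$ is a compact open subgroup with an Iwahori decomposition $H=H_{\oN}H_LH_N$, whose factors are the exponentials of $\Lambda_{>0}$, $\Lambda_0$, $\Lambda_{<0}$. We may assume that $\Lambda$ acts on $\cM$ with norm at most $|p|^2$ and that (N4) holds on $\Lambda_0$. Then $\exp(x)\mapsto e^x$ is an action of $H$ on $\cW$ and on $\cW_b$. It is analytic on $\cW_b$, and on $H\cap P$ it agrees with the action of $P$.

Define
\[\Sigma=\{\ell\in L:\ \ell H_{\oN}\ell^{-1}\subset H_{\oN},\ \ \ell^{-1}H_N\ell\subset H_N,\ \ \ell^{-1}\text{ is bounded on }\cM\}.\]
This monoid contains $H_L$ and $z$, and $L=\bigcup_nz^{-n}\Sigma$ by (N2) and (N3). For $\ell\in\Sigma$, the exponential series gives the following identity of operators on $\cW$:
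\begin{equation}\label{comm}
\ell^{-1}\circ h=(\ell^{-1}h\ell)\circ\ell^{-1}\qquad\text{for }h\in\ell H_{\oN}\ell^{-1}\text{ or }h\in H_N.
\end{equation}

\subsection{The induction functor}
Let $V$ be a smooth representation of $L$ of countable dimension, inflated to $P$.

\begin{dfn}
Let $\cI_P^G(\cM,V)$ be the space of functions $f:G\to\cM^\dagger\otimes V$ such that
\begin{itemize}
\item[(a)] $f(gq)=q^{-1}f(g)$ for all $g\in G$ and $q\in P$;
\item[(b)] for each $g\in G$, $f(g\exp x)=(e^{-x}\otimes1)f(g)$ for all $x$ near $0$ in $\Lie G$.
\end{itemize}
The group $G$ acts by left translation.
\end{dfn}

For $\xi\in\cW\otimes V$, let $\phi_\xi$ be the function supported on $HP=H_{\oN}P$ with
\[\phi_\xi(\ou q)=q^{-1}(\ou^{-1}\otimes1)\xi\qquad(\ou\in H_{\oN},\ q\in P).\]
For $h=\ou q\in H$ we have $\phi_\xi(h)=(h^{-1}\otimes q^{-1})\xi$. As $V$ is smooth, (b) holds at the points of $H$. By (a) it holds everywhere, so $\phi_\xi\in\cI_P^G(\cM,V)$. We have $h\phi_{w\otimes v}=\phi_{hw\otimes v}$ if $h\in H_{\oN}$, and for all $h\in H$ if $v\in V^{H_L}$. For $\ell\in\Sigma$,
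\begin{equation}\label{subdiv}
\phi_{w\otimes\ell v}=\sum_{\ou\in H_{\oN}/\ell H_{\oN}\ell^{-1}}\ou\ell\cdot\phi_{\ell^{-1}\ou^{-1}w\otimes v}.
\end{equation}
Indeed, the supports $\ou\ell HP$ of the terms partition $HP$. By \eqref{comm}, the term indexed by $\ou$ takes the value $y^{-1}w\otimes\ell v$ at each $y\in\ou\ell H_{\oN}\ell^{-1}$.

Call the sets $gHP/P$ balls. Every ball is a disjoint union of arbitrarily small balls $g\ou z^nHP/P$. Hence every open and closed subset of a ball is a finite disjoint union of balls, and we may fix a finite partition $G=\coprod_ig_iHP$. Let $R_1$ represent $H_{\oN}/zH_{\oN}z^{-1}$, and put $R_{n+1}=R_n\cdot z^nR_1z^{-n}$.

\begin{lemma}\label{structure}
The maps
\[\bigoplus_{i,\ \ou\in R_n}\cW\otimes V\to\cI_P^G(\cM,V),\qquad w\otimes v\mapsto g_i\ou z^n\phi_{w\otimes z^{-n}v},\]
are injective, and their images increase to the whole space. The transition maps are given by $w\otimes v\mapsto(z^{-1}\ou^{-1}w\otimes v)_{\ou\in R_1}$. The same holds with $\cW_b$ in place of $\cW$.
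\end{lemma}

\begin{proof}
The supports are disjoint and $\phi_\xi(1)=\xi$, so the maps are injective. The transition maps come from \eqref{subdiv} with $\ell=z$.

Let $f\in\cI_P^G(\cM,V)$ and $g\in g_iH_{\oN}$. For $n\gg0$ the element $\xi=f(gz^n)=z^{-n}f(g)$ lies in $\cW_b\otimes V$, and by (b)
\[f(gz^n\ou)=z^{-n}f(g\cdot z^n\ou z^{-n})=(\ou^{-1}\otimes1)\xi\qquad(\ou\in H_{\oN}).\]
So $f$ agrees with $gz^n\phi_\xi$ on $gz^nHP$. The compactness of $G/P$ and \eqref{subdiv} finish the proof.
\end{proof}

The inductive limit topology makes $\cI_P^G(\cM,V)$ a space of compact type. The coordinates of the values $f(g)$ are continuous linear forms which separate points. By the closed graph theorem, the topology is independent of the choices and $G$ acts by continuous maps. After shrinking $H$, a given vector is a sum of vectors $g\phi_{w\otimes v}$ with $w\in\cW_b$ and $v\in V^{H_L}$. So the action is locally analytic.

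By (F1), Lemma \ref{structure} also presents the associated solid space as a colimit. That space is isomorphic to $\cI_P^G(\cM,E)\otimes V$, naturally in $V$. Hence $V\mapsto\cI_P^G(\cM,V)$ is an exact functor to solid representations. We apply it to complexes termwise.

\subsection{The positive Hecke algebra}
Let $\cP=E[L/H_L]$ and $\cH=\cP^{H_L}$. The Hecke algebra $\cH$ acts on $\cP$ on the right by $[\ell_0]a=\sum_{\ell\in L/H_L}a(\ell)[\ell_0\ell]$. It acts on $V^{H_L}=\Hom_L(\cP,V)$ on the left. Let $\cH^+$ be the subalgebra of functions supported on $\Sigma$. The element $T=[z]$ is central, and $\cH=\cH^+[T^{-1}]$.

Put $\Gamma=H_{\oN}\Sigma H_N$. For $\gamma=\ou\ell u\in\Gamma$, let $\gamma^{-1}$ act on $\cW$ by $u^{-1}\circ\ell^{-1}\circ\ou^{-1}$. Given also $\gamma'=\ou'\ell'u'$, write $u\ou'=\ou''\ell''u''$ in $H$. Then
\[\gamma\gamma'=\ou(\ell\ou''\ell^{-1})\cdot\ell\ell''\ell'\cdot(\ell'^{-1}u''\ell')u'.\]
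So $\Gamma$ is a monoid containing $H$, and by \eqref{comm} we have defined an action of $\Gamma^{-1}$ on $\cW$. The same formula shows that, for $a\in\cH^+$, the function $\tilde a(\ou\ell u)=a(\ell)$ on $\Gamma$ is $H$-bi-invariant. Extend $\tilde a$ by zero to $G$.

Let $X=\cind_H^G\cW=\bigoplus_{g\in G/H}[g,\cW]$, where $[gh,w]=[g,hw]$. Define
\begin{equation}\label{hecke}
[g,w]a=\sum_{\gamma\in\Gamma/H}\tilde a(\gamma)[g\gamma,\gamma^{-1}w]
=\sum_{\ell\in\Sigma/H_L}a(\ell)\sum_{\ou\in H_{\oN}/\ell H_{\oN}\ell^{-1}}[g\ou\ell,\ell^{-1}\ou^{-1}w].
\end{equation}
The first expression shows that this is a well-defined $G$-endomorphism of $X$. The second shows that it is a right action of $\cH^+$. Indeed, for fixed $\ell$ and $\ell'$, the products $\ou\cdot\ell\ou'\ell^{-1}$ represent $H_{\oN}/\ell\ell'H_{\oN}(\ell\ell')^{-1}$.

\begin{prop}\label{local}
The map $\Psi:[g,w]\mapsto g\phi_{w\otimes[1]}$ induces an isomorphism of solid $(G,\cH)$-bimodules
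\[X[T^{-1}]\xrightarrow{\ \sim\ }\cI_P^G(\cM,\cP).\]
The same holds with $\cW_b$ in place of $\cW$.
\end{prop}

\begin{proof}
By \eqref{subdiv} and \eqref{hecke}, $\Psi$ is $\cH^+$-linear.

Let $\ell\in L$ and choose $n$ with $\ell z^n\in\Sigma$. By \eqref{subdiv}, the map $w\mapsto g\phi_{w\otimes[\ell]}T^n=g\phi_{w\otimes[\ell z^n]}$ lifts to a continuous map $\cW\to X$. By Lemma \ref{structure}, the localized map is therefore an epimorphism.

For injectivity, let $K\subset G$ be compact with $KH=K$, and put $X(K)=\bigoplus_{g\in K/H}[g,\cW]$. Then $X(K)T^n\subset X(Kz^nH)$. So it suffices to show that $\Psi$ is injective on $X(Kz^nH)$ for $n\gg0$. The coefficient of $[1]$ in $\Psi([g,w])$ is a function supported on $gHN$, with value $w$ at $g$. So it suffices to show that the sets $gHN$, for $g\in Kz^nH/H$, are pairwise disjoint.

Take $n$ so large that the compact set $N\cap K^{-1}K$ lies in $z^nH_Nz^{-n}$. Suppose that $kz^nHN$ meets $k'z^nHN$, with $k,k'\in K$. We have $HN=H_{\oN}H_LN$ and $z^nH_{\oN}H_Lz^{-n}\subset H$. Hence we can change $k$ and $k'$ within $K$, keeping $kz^nH$ and $k'z^nH$, so that $k^{-1}k'\in N$. Then $k^{-1}k'\in z^nH_Nz^{-n}$, and so $kz^nH=k'z^nH$.
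\end{proof}

\subsection{The resolution}
Now let $V$ have finite length. By (F3), after shrinking $H$, it has a finite resolution by direct summands of finite sums of copies of $\cP$. In particular $V^{H_L}$ is a perfect $\cH$-module. It has finite dimension, so it is killed by $b(T)$ for a polynomial $b$ with $b(0)\neq0$.

\begin{lemma}\label{perfect}
The $\cH^+$-module $V^{H_L}$ has a finite resolution $F_\bullet$ by finitely generated projectives. The complex $Q_\bullet=\cP\otimes_{\cH^+}F_\bullet$ is a projective resolution of $V$. For any right (resp.\ left) $\cH^+$-module $Y$, possibly solid, the map $Y\to Y[T^{-1}]$ becomes a quasi-isomorphism after applying $-\otimes_{\cH^+}F_\bullet$ (resp.\ $\Hom_{\cH^+}(F_\bullet,-)$).
\end{lemma}

\begin{proof}
On the kernel and cokernel of $Y\to Y[T^{-1}]$, the operator $T$ is locally nilpotent, so $b(T)$ is invertible. Taking $Y=\cH^+$, we see that the cone of $b(T)$ on $\cH$ is a perfect $\cH^+$-complex. Hence so is the cone of $b(T)$ on any perfect $\cH$-complex. For $V^{H_L}$ this cone is $V^{H_L}\oplus V^{H_L}[1]$. This gives $F_\bullet$.

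The complex $F_\bullet[T^{-1}]$ is a projective resolution of $V^{H_L}$ over $\cH$. So it is homotopy equivalent to the $H_L$-invariants of the resolution of $V$ chosen above. Tensoring with $\cP$ gives the claim about $Q_\bullet$.

Finally, $b(T)$ is null-homotopic on $F_\bullet$. So both functors send a module on which $b(T)$ is invertible to an acyclic complex.
\end{proof}

\begin{thm}\label{resolution}
The complex $X\otimes_{\cH^+}F_\bullet$ is a finite resolution of $\cI_P^G(\cM,V)$. Its terms are direct summands of finite sums of copies of $\cind_H^G\cW$.
\end{thm}

\begin{proof}
By Lemma \ref{perfect} and Proposition \ref{local}, it is quasi-isomorphic to
\[\cI_P^G(\cM,\cP)\otimes_{\cH^+}F_\bullet=\cI_P^G(\cM,Q_\bullet).\]
Now use the exactness of $\cI_P^G(\cM,-)$.
\end{proof}

\section{Dual complexes}\label{sDual}

\subsection{Duality for normed modules}
Keep the notation of \S\ref{sRes}. That section also applies to $\cM^\vee$, with the same group $H$, if we replace $(P,\mu)$ by $(\oP,\mu^{-1})$ and reverse the gradings. The monoids $\Sigma$ and $\Gamma$ are then replaced by $\Sigma^{-1}$ and $\Gamma^{-1}$. The algebra $\cH^+$ is replaced by its image under the anti-involution $a^\iota(\ell)=a(\ell^{-1})$.

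The Banach completion of $\cM^\vee$ is the dual $\cW^\vee$ of $\cW$. Put $Y=\cind_H^G\cW^\vee$. Pair $Y$ with $X$ by $\langle[g,w'],[g,w]\rangle=\langle w',w\rangle$, with distinct cosets orthogonal.

The next lemma is \cite[Thm.~5.3]{SW}. Since it is stated there for Iwahori subgroups, we include a proof.

\begin{lemma}\label{cinddual}
The map $y\mapsto\bigl(x\mapsto(g\mapsto\langle y,gx\rangle)\bigr)$ identifies $Y$, placed in degree $0$, with $\D_G(X)$.
\end{lemma}

\begin{proof}
Let $S$ be an extremally disconnected set and put $A=\cC(S,\cW^\vee)$. By Frobenius reciprocity and (F1), the value of $\D_G(X)$ on $S$ is $R\Gamma(H,\cC_c^{\la}(G,A))$. Here $H$ acts by right translation and on $A$. On each coset $gH$, the substitution $f\mapsto(h\mapsto hf(gh))$ makes the action on $A$ trivial. By (F2) and the Poincar\'e lemma, the higher cohomology vanishes. The invariants are $\bigoplus_{G/H}A=Y(S)$.
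\end{proof}

\begin{thm}\label{duality}
For $V$ of finite length, $\D_G(\cI_P^G(\cM,V))\simeq\cI_{\oP}^G(\cM^\vee,\D_LV)$.
\end{thm}

\begin{proof}
By Lemma \ref{cinddual}, the left action of $\cH^+$ on $\D_G(X)=Y$ is the transpose of its action on $X$. Put $\gamma=g^{-1}g'$. By \eqref{hecke},
\[\langle[g',w'],[g,w]a\rangle=\tilde a(\gamma)\langle w',\gamma^{-1}w\rangle=\tilde a(\gamma)\langle\gamma w',w\rangle=\langle[g',w']a^\iota,[g,w]\rangle.\]
So this action is $a\cdot y=ya^\iota$. In the same way, $\Hom_L(\cP,\cC_c^\infty(L,E))$ is $\cP$ with the left action $a\cdot y=ya^\iota$. Call this bimodule $\cP^\iota$.

Proposition \ref{local}, applied to $\oP$ and the Banach space $\cW^\vee$, gives $Y[T^{-1}]=\cI_{\oP}^G(\cM^\vee,\cP^\iota)$ as left $\cH$-modules. Theorem \ref{resolution} and Lemmas \ref{cinddual} and \ref{perfect} now give
\begin{align*}
\D_G(\cI_P^G(\cM,V))&\simeq\Hom_{\cH^+}(F_\bullet,Y)\simeq\Hom_{\cH^+}(F_\bullet,Y[T^{-1}])\\
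&=\cI_{\oP}^G\bigl(\cM^\vee,\Hom_{\cH^+}(F_\bullet,\cP^\iota)\bigr).
\end{align*}
Finally, $\Hom_{\cH^+}(F_\bullet,\cP^\iota)=\Hom_L(Q_\bullet,\cC_c^\infty(L,E))$ represents $\D_LV$.
\end{proof}

\subsection{Orlik--Strauch representations}\label{ssOS}
An object of $\cO^P$ is a finitely generated $U(\g)$-module $M$ with an action of $P$ satisfying three conditions:
\begin{itemize}
\item $M$ is a union of finite-dimensional locally analytic representations of $P$;
\item the derived action of $\mathfrak p$ is the given one;
\item $qxq^{-1}=\Ad(q)x$ for $q\in P$ and $x\in\g$.
\end{itemize}
Compare \cite{OS2,AS}. The modules in $\cO^{\mathfrak p}$ with algebraic weights belong to $\cO^P$ \cite[Lem.~3.2]{OS}.

Fix a finite-dimensional $P$-stable subspace $\sigma$ generating $M$, so that $M=U(\bar\n)\sigma$. Let $M_k$ be the part of $M$ on which the eigenvalues of $z$ have valuation in $[k,k+1)$, where $p$ has valuation $1$. This makes $M$ a graded $\g$-module. The $M_k$ are finite-dimensional and $L$-stable, and they vanish for $k\ll0$. The graded dual $M^\vee$ is $\Hom_E(M,E)^{\bar\n^\infty}$. Like $M$, it has finite length (cf.\ \cite[\S\S1.11, 3.2]{Hum}). So it is an object of $\cO^{\oP}$, with $\oN$ acting by exponentials.

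Let $\fu$ be a Lie algebra graded in positive degrees, or in negative degrees. A lattice in a finitely generated graded $U(\fu)$-module is \emph{good} if it is a finitely generated $U(\fu^\circ)$-module for some graded Lie lattice $\fu^\circ\subset\fu$. Good lattices have two properties.
\begin{itemize}
\item[(G1)] Every $\fu$-linear map from a module with a good lattice to a normed space on which $\fu$ acts by bounded operators is moderate. Indeed, the lattice is spanned in degree $k$ by words of length $O(|k|+1)$ applied to the generators. In particular, all good lattices are equivalent.
\item[(G2)] A good lattice induces good lattices on graded submodules and quotients, because $U(\fu^\circ)$ is noetherian.
\end{itemize}

Choose a graded lattice $\sigma^\circ\subset\sigma$ and a graded Lie lattice $\g^\circ\subset\g$ such that $\g^\circ\cap\mathfrak p$ preserves $\sigma^\circ$. Then
\[M^\circ=U(\g^\circ)\sigma^\circ=U(\g^\circ\cap\bar\n)\sigma^\circ\]
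is good for $\bar\n$. It makes $M$ a normed module, which we denote by $M_\natural$. Indeed, (N1) is clear and (N2) follows from (G1). The operator in (N3) commutes with $\g$, so its boundedness can be checked on $\sigma$. Condition (N4) can be checked on $\sigma$ and on $\g$.

We define $(M^\vee)_\natural$ in the same way, using $\n$, and we put
\[M_\sharp=((M^\vee)_\natural)^\vee,\qquad(M^\vee)_\sharp=(M_\natural)^\vee.\]
By (G1), the identity $M_\natural\to M_\sharp$ is moderate. We call $M$ \emph{tame} if its inverse is moderate too. By transposition, $M$ is tame if and only if $M^\vee$ is.

Recall from \cite{OS} that $\cF_P^G(M,V)$ is the closed subspace of $\Ind_P^G(\sigma^*\otimes V)$ killed by the kernel of $U(\g)\otimes_{U(\mathfrak p)}\sigma\to M$. Here $V$ has its finest locally convex topology. Equivalently, $\cF_P^G(M,V)$ consists of the functions $f:G\to\Hom_E(M,V)$ which satisfy $f(gq)=q^{-1}f(g)$ for $q\in P$, for which each $f_m:g\mapsto f(g)(m)$ is locally analytic, and for which
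\begin{equation}\label{ode}
\tfrac{d}{dt}f_m(g\exp tx)|_{t=0}=f_{xm}(g)\qquad(x\in\Lie G,\ m\in M).
\end{equation}

\begin{prop}\label{identify}
We have $\cF_P^G(M,V)=\cI_P^G((M^\vee)_\sharp,V)$ as topological representations.
\end{prop}

\begin{proof}
Condition (b) says that $f_m(g\exp x)=\sum_n f(g)(x^nm)/n!$ for small $x$. This is a convergent power series in $x$, and it implies \eqref{ode}. So the right side is contained in the left.

Conversely, let $f\in\cF_P^G(M,V)$ and $g\in G$. The $f_m$ with $m\in\sigma$ are rigid analytic on a common coset of a small group $\exp\Lambda'$ through $g$, with values in a finite-dimensional subspace $V'\subset V$. The Lie algebra $\g$ acts by bounded operators on the Banach space of such functions. By \eqref{ode}, every $f_m$ lies in this space, and by (G1) the map $m\mapsto f_m$ is moderate on $M_\natural$. Hence $f(g)\in(M^\vee)_\sharp^\dagger\otimes V'$. Taylor's formula gives (b).

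The topologies agree by the closed graph theorem.
\end{proof}

\begin{dfn}
Put $\cF_P^{G,\natural}(M,V)=\cI_P^G((M^\vee)_\natural,V)$.
\end{dfn}

\begin{prop}\label{dense}
Let $V\ne0$. The inclusion $\cF_P^{G,\natural}(M,V)\subset\cF_P^G(M,V)$ is continuous with dense image. It is an isomorphism if and only if $M$ is tame. If $V$ has finite length, then $\cF_P^G(M,V)$ is admissible, and $\cF_P^{G,\natural}(M,V)$ is admissible if and only if $M$ is tame.
\end{prop}

\begin{proof}
Continuity follows from the closed graph theorem. Choose $H$ suitable for both norms. The functions $g\phi_{m\otimes v}$ with $m\in M^\vee$ lie in both spaces, and they span a dense subspace by Lemma \ref{structure}.

If $M$ is tame, the two spaces are equal. If not, there is $w=(m_k)$ with $\|m_k\|_\sharp\le1$ such that $(\|m_k\|_\natural)$ is not moderate. For $v\ne0$, the function $\phi_{w\otimes v}$ lies in $\cF_P^G(M,V)$. Its value at $1$ shows that it is not in $\cF_P^{G,\natural}(M,V)$.

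Let $V$ have finite length. It is strongly admissible \cite[Prop.~2.2]{ST1}. So for $K\subset G$ compact open, $\sigma^*\otimes V$ is a closed subrepresentation of some $\cC^{\la}(K\cap P,E)^n$, and its induction to $K$ is closed in $\cC^{\la}(K,E)^n$. Since $K\backslash G/P$ is finite, $\cF_P^G(M,V)$ is admissible (cf.\ \cite[Lem.~2.4]{OS}). A morphism of admissible representations has closed image \cite[Prop.~6.4]{ST2}. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
The two formulas of Theorem \ref{thmB} are Theorem \ref{duality} for $\cM=(M^\vee)_\sharp$ and $\cM=(M^\vee)_\natural$, combined with Proposition \ref{identify}. By exactness,
\[H^i(\D_G\cF_P^G(M,V))=\cF_{\oP}^{G,\natural}(M^\vee,H^i(\D_LV)).\]
By (F3), the $H^i(\D_LV)$ have finite length and do not all vanish. Proposition \ref{dense} now shows that tameness implies (1), that (1) implies (2), and that (2) implies tameness. It also shows that (3) is equivalent to tameness. So is (4), by Theorem \ref{tame} below. Theorem \ref{thmA} follows, since integers are of positive type.
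\end{proof}

\section{Comparison of completions}\label{sComp}

\begin{thm}\label{tame}
A module $M\in\cO^P$ is tame if and only if it is of positive type.
\end{thm}

\subsection{Reduction to simple modules}
Both properties are insensitive to finite extensions of $E$. So we may assume that $\mathfrak l$ has a split Cartan subalgebra $\mathfrak t$ and that the weights of $M$ are defined over $E$. Choose a triangular decomposition $\g=\fu^-\oplus\mathfrak t\oplus\fu^+$ with $\fu^+\subset\mathfrak p$. Let $\Phi^+$ be the positive roots, $\alpha_i$ the simple roots and $\rho$ the half sum of $\Phi^+$.

Let $\cO^\infty$ be the category of finitely generated, locally $(\mathfrak t\oplus\fu^+)$-finite $\g$-modules with weights defined over $E$. Grade these modules by the depth (minus the height) of their generalized weights, after fixing an origin in each coset of the root lattice. Define $M_\natural$, $M_\sharp$ and tameness as before, using good lattices for $\fu^-$ in $M$ and for $\fu^+$ in $M^\vee$.

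For $M\in\cO^P$ this is the earlier notion of tameness. Indeed, choose $\sigma^\circ$ and $\g^\circ$ compatible with the weight decompositions. Then $U(\g^\circ)\sigma^\circ$ is good in both senses and is bigraded. Since $M=U(\bar\n)\sigma$, each of the two degrees is bounded linearly by the other on the non-zero bigraded pieces. The same applies to $M^\vee$.

\begin{lemma}\label{exact}
The functor $\cQ(M)=M_\sharp^\dagger/M_\natural^\dagger$ on $\cO^\infty$ is exact, and $\cQ(M)=0$ if and only if $M$ is tame. Tameness is preserved by subquotients, by extensions, and by tensoring with finite-dimensional algebraic representations.
\end{lemma}

\begin{proof}
Functoriality follows from (G1). By (G2), a short exact sequence of modules comes from a short exact sequence of good lattices. So $M\mapsto M_\natural^\dagger$ is exact. Applying this to the duals and dualizing the lattices, we see that $M\mapsto M_\sharp^\dagger$ is exact. Hence $\cQ$ is exact. The vanishing criterion is immediate from the definitions. The tensor product of a good lattice with a stable graded lattice in a finite-dimensional representation is good, and this is compatible with duals. This gives the last claim.
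\end{proof}

Call $\lambda\in\mathfrak t^*$ of positive type if $\langle\lambda,\alpha^\vee\rangle$ is of positive type for all $\alpha\in\Phi^+$. This depends only on $\lambda$ modulo integral weights. For a weight of $M\in\cO^P$, the pairings with the coroots of $\mathfrak l$ are integers. So by Lemma \ref{exact} it suffices to show that the simple module $\sL(\lambda)$ is tame if and only if $\lambda$ is of positive type. This is done in Propositions \ref{suff} and \ref{nec}.

\subsection{The inverse Shapovalov form}
Fix a Chevalley basis $e_\alpha,f_\alpha$. Let $\sM(\lambda)$ be the Verma module, $\nabla(\lambda)$ the dual Verma module, and $S:\sM(\lambda)\to\nabla(\lambda)$ the Shapovalov map. Its image is $\sL(\lambda)$.

We use the PBW basis of $\sM(\lambda)$ and the dual basis of $\nabla(\lambda)$. Their maximum norms are a $\natural$-norm on $\sM(\lambda)$ and a $\sharp$-norm on $\nabla(\lambda)$. Let $S_k(\lambda)$ be the matrix of $S$ in depth $k$. Its entries are polynomials of degree at most $k$ in the $h_i=\langle\lambda,\alpha_i^\vee\rangle$, with integer coefficients. Put
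\[D_k(\lambda)=\prod_{\alpha\in\Phi^+}\prod_{n=1}^k\bigl(\langle\lambda+\rho,\alpha^\vee\rangle-n\bigr).\]

\begin{lemma}\label{shap}
The entries of $D_kS_k^{-1}$ are polynomials in the $h_i$. For every $R\geq1$, the maximum of their Gauss norms of radius $R$ is moderate in $k$.
\end{lemma}

\begin{proof}
The first claim is the known fact that $S^{-1}$ has simple poles \cite{Ost}. We recall the argument. Let $\mathcal K$ be Kostant's partition function. On the weight $\lambda-\nu$, the determinant of $S$ is a non-zero constant times
\[\prod_{\alpha\in\Phi^+}\prod_{n\ge1}(\langle\lambda+\rho,\alpha^\vee\rangle-n)^{\mathcal K(\nu-n\alpha)}\]
by \cite[Thm.~5.8]{Hum}. On the hyperplane $\langle\lambda+\rho,\alpha^\vee\rangle=n$, the kernel of $S$ contains $\sM(\lambda-n\alpha)$ \cite[Thm.~4.6]{Hum}. So the corank there is at least the order of vanishing of the determinant. Hence, over the local ring at the generic point of the hyperplane, every elementary divisor has valuation at most $1$. In depth $k$ only $n\le k$ occurs, and the first claim follows.

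For the estimate we use the Casimir recursion (compare \cite{ABRR}). Work over the field $E(h_i)$ with the Gauss norm of radius $R$, which is multiplicative. Normalize the invariant form so that all $(\alpha,\alpha)$ are integers. Let $y\in\sM(\lambda)$ have weight $\lambda-\nu$, where $\nu=\sum\nu_i\alpha_i$ has height $k\geq1$. The Casimir element gives
\[d_\nu\,y=\sum_{\alpha\in\Phi^+}(\alpha,\alpha)f_\alpha e_\alpha y,\qquad d_\nu=2(\lambda+\rho,\nu)-(\nu,\nu).\]
The coefficient of $h_i$ in $d_\nu$ is $\nu_i(\alpha_i,\alpha_i)$. Hence $|d_\nu|\ge c\,|k|_p$ with $c=\min_i|(\alpha_i,\alpha_i)|_p$.

The operator $f_\alpha$ has norm at most $1$ on $\sM(\lambda)$. By transposition, $e_\alpha$ has norm at most $1$ on $\nabla(\lambda)$. Put $c_k=\max_{j\le k}\|S_j^{-1}\|$. Then
\[c\,|k|_p\,\|y\|\le\max_\alpha\|e_\alpha y\|\le c_{k-1}\max_\alpha\|e_\alpha Sy\|\le c_{k-1}\|Sy\|.\]
By induction, $c_k\le c^{-k}|k!|_p^{-1}$, which is moderate. Since $|D_k|\le R^{k|\Phi^+|}$, the lemma follows.
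\end{proof}

\begin{prop}\label{suff}
If $\lambda$ is of positive type, then $\nabla(\lambda)$ is tame, and hence so is $\sL(\lambda)$.
\end{prop}

\begin{proof}
Let $a$ be of positive type. We first show that
\begin{equation}\label{prod}
\prod_{1\le n\le k,\ n\ne a}|a-n|\ge C^{-k}\quad\text{for some }C.
\end{equation}
Let $n_0\in\{1,\dots,k\}$ minimize $|a-n_0|$. Then $|a-n|\ge|n_0-n|$ for all $n\le k$. So the product over $n\neq n_0$ is at least $|(n_0-1)!\,(k-n_0)!|\ge|k!|$. The factor $|a-n_0|$ is either omitted or bounded below by the hypothesis. This proves \eqref{prod}.

Let $r=|\Phi^+|$. Write $D_k(\lambda+t\rho)=t^{r_k}u_k(t)$ with $u_k(0)\ne0$. Each root contributes at most one factor $t$, so $r_k\le r$. The coefficients of $u_k$ are bounded by a moderate sequence, and $|u_k(0)|^{-1}$ is moderate by \eqref{prod}. Hence the coefficients of $u_k^{-1}$ modulo $t^{r+1}$ are moderate in $k$. By Lemma \ref{shap}, the matrix
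\[B_k=t^rS_k(\lambda+t\rho)^{-1}=t^{r-r_k}u_k^{-1}\cdot(D_kS_k^{-1})(\lambda+t\rho)\]
has entries in $E[[t]]$, and its coefficients modulo $t^{r+1}$ are moderate in $k$.

Let $A=E[t]/(t^{r+1})$. Let $\sM_A$ and $\nabla_A$ be the Verma and dual Verma modules over $A$ of highest weight $\lambda+t\rho$, viewed in $\cO^\infty$. Multiplying the bases above by the powers of $t$ gives bases which define a $\natural$-norm on $\sM_A$ and a $\sharp$-norm on $\nabla_A$. So the $B_k$ define a moderate linear map $B:(\nabla_A)_\sharp\to(\sM_A)_\natural$ with $SB=t^r$. The map $S:(\sM_A)_\natural\to(\nabla_A)_\natural$ is moderate by (G1). Hence $t^r$ kills $\cQ(\nabla_A)$. Since $\cQ$ is exact and $t^r\nabla_A\simeq\nabla(\lambda)$, we get
\[\cQ(\nabla(\lambda))\simeq t^r\cQ(\nabla_A)=0.\qedhere\]
\end{proof}

\subsection{Liouville weights}
Write $\ch\sL(\lambda)=\sum_\nu c_\nu(\lambda)\ch\sM(\lambda-\nu)$. Suppose that $\lambda+\rho$ is regular. Let $W_\lambda$ be the Weyl group of the roots integral on $\lambda$, and let $w\in W_\lambda$ be the element with $w^{-1}\cdot\lambda$ antidominant. The Kazhdan--Lusztig formula for arbitrary regular weights (\cite[Thm.~11]{Soe}, \cite[Thm.~1.1]{KT}) reads
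\[\ch\sL(\lambda)=\sum_{y\le w}(-1)^{l(w)-l(y)}P_{y,w}(1)\ch\sM(yw^{-1}\cdot\lambda).\]
The order, the length and the polynomials are those of $W_\lambda$, and $P_{y,w}(1)>0$ for $y\le w$. We need two consequences, both for $\lambda+\rho$ regular.
\begin{itemize}
\item[(K1)] Only finitely many $c_\nu(\lambda)$ are non-zero. They depend only on the set of coroots integral on $\lambda$ and on the values of $\lambda$ on them.
\item[(K2)] If $\alpha\in\Phi^+$ and $\langle\lambda+\rho,\alpha^\vee\rangle=n\in\Z_{>0}$, then $c_{n\alpha}(\lambda)\ne0$. Indeed $w^{-1}\alpha<0$, so $s_\alpha w<w$.
\end{itemize}

\begin{prop}\label{nec}
If $\sL(\lambda)$ is tame, then $\lambda$ is of positive type.
\end{prop}

\begin{proof}
For $m\geq0$, the module $\sL(\lambda+2m\rho)$ is a subquotient of $\sL(\lambda)\otimes\sL(2m\rho)$, so it is tame. We may therefore assume that $\lambda+\rho$ is regular.

Suppose that $a=\langle\lambda+\rho,\alpha^\vee\rangle$ is not of positive type for some $\alpha\in\Phi^+$. Then $a\notin\Q$, so $\alpha^\vee$ is not in the $\Q$-span of the coroots integral on $\lambda$. Choose $\eta\in\mathfrak t^*$ vanishing on those coroots, with $\langle\eta,\alpha^\vee\rangle=1$. Put $\lambda_s=\lambda+s\eta$ for $s\in E$. Let $r_\nu(s)=\dim\sL(\lambda_s)_{\lambda_s-\nu}$, which is the rank of $S(\lambda_s)$ on the weight $\lambda_s-\nu$.

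For all but countably many $s$, the weight $\lambda_s$ has the same integral coroots as $\lambda$. Then $r_\nu(s)=r_\nu(0)$ by (K1). So $r_\nu(0)$ is the generic rank on this line, and
\begin{equation}\label{upper}
r_\nu(s)\le r_\nu(0)\quad\text{for all $s$ and $\nu$}.
\end{equation}

By (G2), the quotient norm from $\sM(\lambda)$ is a $\natural$-norm on $\sL(\lambda)$, and the norm induced from $\nabla(\lambda)$ is a $\sharp$-norm. Let $\nu$ have height $k$. Choose a complement $Z$ to $\ker S(\lambda)$ in $\sM(\lambda)_{\lambda-\nu}$ which splits the PBW lattice. Tameness gives $\|y\|\le C^{k+1}\|S(\lambda)y\|$ on $Z$, with $C\geq 1$ independent of $\nu$. After enlarging $C$, we also have $\|S_k(\lambda_s)-S_k(\lambda)\|\le C^{k+1}|s|$ for $|s|\le1$. So $S(\lambda_s)$ is injective on $Z$ when $|s|<C^{-2k-2}$. With \eqref{upper} this gives
\[r_\nu(s)=r_\nu(0)\quad\text{whenever }|s|<C^{-2\operatorname{ht}(\nu)-2}.\]

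Since $a$ is not of positive type, there are arbitrarily large integers $n$ such that $s=n-a$ is arbitrarily small and $|s|<C^{-2n\operatorname{ht}(\alpha)-2}$. For these, $r_\nu(s)=r_\nu(0)$ for all $\nu\le n\alpha$. Hence $c_{n\alpha}(\lambda_s)=c_{n\alpha}(\lambda)$, and this is zero for large $n$ by (K1). But $\lambda_s+\rho$ is regular for small $s$, and $\langle\lambda_s+\rho,\alpha^\vee\rangle=n$. This contradicts (K2).
\end{proof}

This completes the proof of Theorem \ref{tame}.

\section{Second adjointness}\label{sAdj}

We apply \S\ref{sRes} to $\cM=(M^\vee)_\natural$. Write $\Pi=\varinjlim\Pi_n$, where the $\Pi_n$ are locally analytic Banach representations of $H$; one can take the analytic vectors for a shrinking sequence of normal subgroups \cite[\S3]{Em1}. For a Banach space $A$, let $\Hom^{\rm mod}(\cM,A)$ be the space of moderate maps.

\subsection{Lie algebra cohomology}

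\begin{lemma}\label{moderate}
If $\g$ acts on $A$ by bounded operators, then $H^j(\g,\Hom^{\rm mod}(\cM,A))=\Ext^j_{U(\g)}(M^\vee,A)$.
\end{lemma}

\begin{proof}
We must show that $Z=\Hom_E(\cM,A)/\Hom^{\rm mod}(\cM,A)$ has no $\g$-cohomology. Since $\n$ acts nilpotently on $\g/\n$, the Hochschild--Serre spectral sequence for the subalgebra $\n$ reduces us to showing that $H^*(\n,Z)=0$.

The lattice $\cM^\circ$ is finitely generated over $U(\n^\circ)$ for a graded Lie lattice $\n^\circ$. It has two graded free resolutions over this ring. One is the standard resolution $U(\n^\circ)\otimes\wedge^\bullet\n^\circ\otimes\cM^\circ$. The other has finitely generated terms. They are homotopy equivalent through graded maps, and such maps preserve moderate homomorphisms.

For the first resolution, the inclusion of the moderate $\n$-linear maps to $A$ into all $\n$-linear maps is the inclusion of cochain complexes
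\[C^\bullet(\n,\Hom^{\rm mod}(\cM,A))\subset C^\bullet(\n,\Hom_E(\cM,A)).\]
For the second it is an equality, by (G1). So the first inclusion is a quasi-isomorphism.
\end{proof}

Put $\cE^j=H^j(\g,\Hom(\cW,\Pi))$ and $\pi^j=\Ext^j_{U(\g)}(M^\vee,\Pi)$. The monoid $\Gamma$ acts on $\cE^j$ through $\theta\mapsto\gamma\circ\theta\circ\gamma^{-1}$ and the adjoint action. The subgroup $H$ acts smoothly, by (F2). Restriction from $\cW$ to $\cM$ gives an $H_{\oN}\Sigma$-equivariant map $\cE^j\to\pi^j$.

By (F1), $\Hom(\cW,\Pi)$ consists of the maps $\cM\to\Pi_n$, for some $n$, whose norms on $\cM_k$ tend to $0$. So by (N3),
\[\bigcup_mz^{-m}\Hom(\cW,\Pi)=\bigcup_n\Hom^{\rm mod}(\cM,\Pi_n)\]
inside $\Hom_E(\cM,\Pi)$. The functor $\Ext^j_{U(\g)}(M^\vee,-)$ commutes with filtered colimits, because $M^\vee$ is finitely generated. Lemma \ref{moderate} therefore gives
\begin{equation}\label{zinv}
\varinjlim\bigl(\cE^j\xrightarrow{z}\cE^j\xrightarrow{z}\cdots\bigr)=\pi^j.
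\end{equation}
In particular, $\pi^j$ is a smooth representation of $\oP$.

\subsection{The spectral sequence}
By Frobenius reciprocity, (F1) and (F2), we have $\Ext^j_G(X,\Pi)=(\cE^j)^H$. This identification is induced by restriction to $U(\g)$, which is natural in $X$. So by \eqref{hecke}, $a\in\cH^+$ acts on $(\cE^j)^H$ by
\[ae=\sum_{\ell\in\Sigma/H_L}a(\ell)\sum_{\ou\in H_{\oN}/\ell H_{\oN}\ell^{-1}}\ou\ell e.\]
The inner sum has $\delta(\ell)^{-1}$ terms. Hence the natural map $(\cE^j)^H\to(\pi^j_{\oN}\otimes\delta^{-1})^{H_L}$ is $\cH^+$-linear. The next lemma is a variant of Jacquet's lemma.

\begin{lemma}\label{jacquet}
This map induces an isomorphism $(\cE^j)^H[T^{-1}]\simeq(\pi^j_{\oN}\otimes\delta^{-1})^{H_L}$.
\end{lemma}

\begin{proof}
Suppose that $e$ maps to zero. For $m\gg0$, the image of $e$ in $\pi^j$ has average zero over $z^{-m}H_{\oN}z^m$. So $T^me$ maps to zero in $\pi^j$. By \eqref{zinv}, $z^{m'}(T^me)=0$ in $\cE^j$ for some $m'$. Hence $T^{m+m'}e=0$.

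Now let $y\in(\pi^j_{\oN})^{H_L}$. By \eqref{zinv}, some $z^my$ is the image of an element $e\in\cE^j$. This element is fixed by an open subgroup of $H_N$. Replacing $e$ by $z^{m'}e$ and $m$ by $m+m'$, with $m'\gg0$, we may assume that it is fixed by $H_N$. Its average over $H$ is then its average over $H_{\oN}H_L$. This average lies in $(\cE^j)^H$ and maps to $z^my$, which is a non-zero multiple of $T^my$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The resolution of Theorem \ref{resolution} gives a spectral sequence
\[E_2^{ij}=H^i\bigl(\Hom_{\cH^+}(F_\bullet,(\cE^j)^H)\bigr)\Longrightarrow\Ext_G^{i+j}(\cF_P^{G,\natural}(M,V),\Pi).\]
By Lemmas \ref{perfect} and \ref{jacquet},
\[E_2^{ij}=H^i\bigl(\Hom_L(Q_\bullet,\pi^j_{\oN}\otimes\delta^{-1})\bigr)=\Ext^i_L(V\otimes\delta,\pi^j_{\oN}).\]
The last assertion follows from Theorem \ref{thmB}.
\end{proof}

\end{document}
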